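# Breaking noise-synchronized chaotic ciphers with an unknown and arbitrarily large shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper analyzes ciphers whose keystream comes from dynamical systems synchronized by a public random signal and is added $n$ times to the plaintext, modulo its range. The model case is the scheme of Minai and Pandian. The known attacks on it need $n$, or the keystream itself, and a large $n$ has been regarded as its remaining protection. Three results are proved for $\kappa\approx\log_2 n$: 1) for every synchronizing analytic generator with $k\ge2$ key parameters, a passive attacker with polynomially many accurate known-plaintext samples finds an equivalent key in time $\exp O(\kappa^{(k-1)/(k+1)}\log^{1/(k+1)}\kappa)$, without knowing $n$; 2) the published key satisfies the hypotheses, so the original scheme is broken in time $\exp O(\kappa^{3/5}\log^{1/5}\kappa)$, and the same exponent applies to its enhanced versions; 3) a reachable attracting cycle by itself makes the keystream distinguishable from random, in time $\exp O(\sqrt\kappa)$ for scalar maps, even if the maps are secret.

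**Keywords:** cryptanalysis, intermittent chaos, noise-induced synchronization, lattice reduction, known-plaintext attack

**Two intermittently chaotic systems fed with the same noise can produce the same keystream at both ends of a channel. Earlier cryptanalysis found that this keystream reacts only weakly to a change of key, and that the encryption function can make up for the weakness by magnifying small differences. This paper shows that the repair fails. The true keystream is almost exactly a fixed linear combination of the keystreams of a few wrong keys, and lattice reduction finds suitable coefficients after the magnification has been applied. The argument uses only analyticity and the stability that the receiver needs in order to synchronize.**

## I. INTRODUCTION

Many ciphers have been built on chaos synchronization, and most of the early ones have been broken [1]. In the scheme of Minai and Pandian [2], a common random signal switches two maps between a chaotic and a periodic regime, which synchronizes them [3]. Their output is the keystream of the $n$-shift cipher of Yang, Wu and Chua [4].

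The closest earlier work is the cryptanalysis by Li, Álvarez, Chen and Mou [5]. They reduced the key to four real parameters and $n$, and showed experimentally that a coarse grid search succeeds when $n=71$ is known. They also estimated the parameters from a return map when the keystream itself is exposed, and recovered about half of the parameters of an enhanced generator. The tolerance to key mismatch behind the grid search shrinks as $n$ grows, and they concluded that the security of the scheme rests on the $n$-shift function. They left open whether intermittent chaos, and its periodic regime in particular, is always harmful to a cipher. We know of no later attack on this scheme. Later attacks on other chaotic stream ciphers [6,7] exploit the symbolic dynamics of a single unimodal map.

This paper removes the assumptions on $n$ and on access to the keystream, and gives proofs for a whole class of generators:

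1. Every synchronizing analytic generator with the $n$-shift function is broken by a passive known-plaintext attack in time $n^{o(1)}$, with an explicit exponent (Theorem 1). Searching over $n$ alone would take about $n$ trials.
2. The synchronization hypotheses are proved for the published key (Proposition 1).
3. A periodic regime leaks information even if the maps are secret and nothing is assumed about synchronization (Theorem 2).

Within this class, the answer to the question of [5] is therefore that intermittent chaos is always a weakness, in the asymptotic sense of these theorems.

Several tools are borrowed. Lattice attacks on truncated generators and hidden numbers appear in [8,9], and noisy linear forms modulo one are learned from Gaussian inputs in [10]. Guessing part of a secret before lattice reduction is the hybrid strategy of [11]. Lemma 3 is a variant of worst-case decoding in lattices of small group rank [12]. Lemma 1 is a contraction estimate of a standard type [13], and the generalization step is Occam's razor [14]. Distribution-free attacks on exactly linear cryptosystems over finite fields are studied in [15]. The new ingredient is the linearization of a driven nonlinear generator by interpolation in its key, which brings these tools to bear on it.

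Section II describes the scheme and the class of generators. Section III contains the attacks, and Sec. IV states their limits.

## II. THE SECURE COMMUNICATION SCHEME

A public sequence of independent symbols selects the input $A$ with probability $p\in(0,1)$, and the input $B$ otherwise. We name the two symbols after the inputs they select. In the reduced parameters of [5], both parties iterate

$$z_{t+1}=f_{u_t}(z_t),\qquad f_u(z)=\tanh(az+u)-\tanh(bz),\qquad u_t\in\{A,B\},$$

on $[0,1]$. The published key is $(a,b,A,B)=(25,5,0.05,1)$, with $p=0.3$.

*The encryption* uses the keystream $K_t=z_t$. The plaintext $m_t\in[-w,w]$ is sent as

$$s_t=m_t+nK_t\pmod{2w}. \tag{1}$$

*The enhanced generator* of [2] runs several maps and takes the maximum of their states. The mean, and an iterated tent map applied to the mean, are considered in [5].

*The general generator* studied here has $q$ subsystems with a common driving signal.

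- Subsystem $i$ has a secret key $\theta^i$ in a known box $\Theta\subset\mathbb R^k$, with $k\ge2$. Its state lies in a compact convex set $X\subset\mathbb R^d$.
- The state is updated by $F_A(\cdot,\theta^i)$ or $F_B(\cdot,\theta^i)$, and these maps send $X$ into itself. The functions $F_A,F_B$ are real-analytic near $X\times\Theta$ and computable to $j$ bits in time polynomial in $j$.
- The keystream is $K_t=\Phi(v_t^1,\dots,v_t^q)$, where $v^i_t$ is the first coordinate of subsystem $i$. The public function $\Phi$ is continuous and piecewise affine with rational coefficients. Its pieces are the components of the complement of a finite union $\Sigma$ of hyperplanes.

For a driving word $\omega$, let $F_\omega$ be the composed map of one subsystem and $F'_\omega$ its derivative in the state. The generator is called *synchronizing* if every subsystem satisfies the following two conditions.

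**(S1)** For all $x,x'\in X$ and $\varepsilon>0$, some word $\omega$ gives $|F_\omega(x)-F_\omega(x')|<\varepsilon$.

**(S2)** There is a length $\ell_0$ such that a random word of that length gives $\mathbb E\log|F'_\omega(x)|<0$ for all $x\in X$.

Without (S1), some receivers could never synchronize. Condition (S2) is a uniform version of the usual design rule that the conditional Lyapunov exponent be negative.

## III. CRYPTANALYSIS

The following assumptions are made about the attacker:

- The attacker knows $F_A,F_B,\Theta,\Phi$ and an integer $\kappa$ with $\nu:=n/(2w)\le2^\kappa$. The range $w$ is also known, as in [5].
- The keys, the initial states and $n$ are unknown.
- The attacker only listens, and knows one stretch of plaintext.

An active attacker has an easier task, since replaying a recorded driving signal reproduces the keystream (Lemma 1).

By (1), each known plaintext sample gives

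$$y_t:=\frac{s_t-m_t}{2w}=\nu K_t+e_t\pmod 1,\qquad |e_t|\le2^{-\sigma}. \tag{2}$$

The error $e_t$ is arbitrary within this bound and accounts for channel noise and rounding. We round $y_t$ to $2\kappa$ bits and include this in $e_t$.

Below, $\|\cdot\|$ is the distance to the nearest integer, $|\cdot|$ is the Euclidean or operator norm, and $\log$ is binary. The generator is fixed and $\kappa\to\infty$. Let $\tau$ be the probability that the stationary vector $(v^1,\dots,v^q)$, constructed in Sec. III A, lies on $\Sigma$. For a single map or for the mean, $\Sigma$ is empty and $\tau=0$.

**Theorem 1.** *There are a constant $C_0$ and a deterministic algorithm, both independent of the keys and of $n$, with the following property. Let the generator be synchronizing and let $C_0\log\kappa\le\sigma\le\kappa$. From $\kappa^{k+4}$ consecutive driving symbols and samples (2), the algorithm computes a decryptor in time*

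$$\exp O\!\left(\kappa\,\big(\sigma^{-2}\log\kappa\big)^{1/(k+1)}\right). \tag{3}$$

*The decryptor has polynomial size. From $s_t$ and the last $\kappa^2$ driving symbols it computes an estimate $\hat m_t$ in polynomial time. For every $t$ at least $\kappa^2$ steps after the known stretch,*

$$\Pr\big(\|(\hat m_t-m_t)/2w\|>2^{-\sigma/2}\big)\le\tau+o(1),$$

*where the probability is over the driving signal.*

The time (3) is $2^{o(\kappa)}$ for every admissible $\sigma$, including an accuracy of only $O(\log\log n)$ bits. The choice $\sigma=\kappa$ gives the bound in the abstract.

Two published facts will be used.

- **Siegel's lemma** [16]. A system of $D$ homogeneous linear equations in $M>D$ unknowns, with integer coefficients bounded by $Q\ge1$, has a nonzero integer solution with entries bounded by $(MQ)^{D/(M-D)}$.
- **Block reduction.** Let $2\le L\le M$. In rational lattices of rank at most $M$, the shortest and closest vector problems can be solved within a factor $\gamma$, where
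$$\log\gamma=O\big((M/L)\log L\big), \tag{4}$$
in deterministic time $2^{O(L)}$ times a polynomial in the input size. For shortest vectors this is slide reduction [17] with the exact algorithm of [18]. The reduction in [19] turns a factor $\gamma$ for shortest vectors into a factor $\gamma^2\sqrt M$ for closest vectors, which preserves (4).

### A. Loss of memory in a synchronizing generator

**Lemma 1.** *Under (S1) and (S2) there are $\beta\in(0,1]$, $\rho<1$ and $C$ such that, for all $x,x'\in X$ and a random word $\omega$ of any length $j$,*

$$\mathbb E|F'_\omega(x)|^\beta\le C\rho^j,\qquad \mathbb E|F_\omega(x)-F_\omega(x')|^\beta\le C\rho^j .$$

*Proof.* Count $\ell_0$ symbols as one step. This changes only the constants.

The functions $x\mapsto\mathbb E\log(|F'_\omega(x)|+\eta)$ are continuous and decrease to a negative limit as $\eta\downarrow0$. By compactness, one of them is negative on all of $X$. The logarithm in it is bounded, so expanding in a small $\beta$ gives

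$$\mathbb E(|F'_\omega(x)|+\eta)^\beta\le\rho_0<1\qquad(x\in X). \tag{5}$$

The first bound follows from the chain rule.

Let $d_j$ be the distance between two orbits after $j$ steps. By (5) and the uniform continuity of $F'_\omega$, there is $r>0$ such that the conditional mean of $d_{j+1}^\beta$ is at most $\rho_0d_j^\beta$ whenever $d_j\le r$. Let $T$ be the first time at which $d_j>r$, and define $r'$ by $(r'/r)^\beta=1/4$. The process $\rho_0^{-j}d_j^\beta$, stopped at $T$, is a supermartingale. Hence, if $d_0\le r'$,

$$\mathbb E[d_j^\beta;\,T>j]\le\rho_0^jr^\beta,\qquad \mathbb E[\rho_0^{-T};\,T<\infty]\le\tfrac14 .$$

By (S1) and compactness, a finite set of words suffices to bring any pair within $r'/2$. So the first time $U$ at which $d_j\le r'$ has a uniformly geometric tail. Choose $1<\lambda\le1/\rho_0$ such that $\mathbb E\lambda^U\le2$ for all pairs.

Let $A_j$ be the supremum of $\lambda^i\mathbb E d_i^\beta$ over all pairs and all $i\le j$. If $d_0\le r'$, conditioning at $T$ gives $\lambda^j\mathbb Ed_j^\beta\le r^\beta+A_j/4$. For a general pair, conditioning at $U$ then gives

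$$A_j\le2(\operatorname{diam}X)^\beta+2r^\beta+A_j/2 .$$

Thus $A_j$ is bounded, which is the second claim. ∎

The proof uses only (5) and finitely many words. Its conclusions, which imply (S1) and (S2), therefore persist for all nearby keys that preserve $X$.

Fix a rational point $x^\circ$ in the domain $X$. For a window $\omega$ of driving symbols, let $v(\omega;\theta)$ be the first coordinate of $F_\omega(x^\circ)$ under the key $\theta$. Put

$$v^\circ(\omega)=(v(\omega;\theta^i))_{i\le q},\qquad y^\circ(\omega)=\nu\,\Phi(v^\circ(\omega)).$$

By Lemma 1, $v^\circ$ converges almost surely as the window extends into the past. The limit is the stationary vector that defines $\tau$.

From now on, windows have length $\ell=\kappa^2$. Let $\omega$ be the window ending at time $t$. Since $\Phi$ is Lipschitz, Lemma 1 and Markov's inequality give

$$\|y_t-y^\circ(\omega)\|\le2^{1-\sigma} \tag{6}$$

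except with probability $O(2^{2\beta\kappa}\rho^{\kappa^2})$.

### B. The true keystream as a combination of wrong keystreams

Let $\kappa^{1/3}\le L=o(\kappa)$ and $J=\lceil6\kappa/L\rceil$. Consider one subsystem with key $\theta$, and a cube of side $2^{-L}$ containing $\theta$. Let $\theta_\alpha$ be the $(J+1)^k$ points of the equally spaced grid on this cube, which we call *decoy keys*.

Let $x_0=x^\circ,x_1,\dots,x_\ell$ be the orbit under $\omega$ and the true key. For $i\le j$, take the norm of the derivative, at $x_i$, of the composition of steps $i+1,\dots,j$. Let $\Gamma$ be the largest of these norms. Call $\omega$ *regular* if $\Gamma\le2^{L/8}$.

**Lemma 2.** *A random window is regular except with probability $O(\ell2^{-\beta L/8})$. There are real weights $\lambda_\alpha$, independent of $\omega$, with $\sum|\lambda_\alpha|\le2^{kJ}$, such that every regular window satisfies*

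$$v(\omega;\theta)=\sum_\alpha\lambda_\alpha\,v(\omega;\theta_\alpha)+O(2^{kJ-3\kappa}). \tag{7}$$

*For regular $\omega$ and any $\theta'$ in the cube, also $|v(\omega;\theta')-v(\omega;\theta)|\le2^{-3L/4}$.*

*Proof.* The point $x_i$ is independent of the later symbols. Lemma 1 therefore gives $\mathbb E\Gamma^\beta\le\sum_{i\le j}C\rho^{j-i}=O(\ell)$, and Markov's inequality proves the first claim.

Let $\omega$ be regular. Replace $\theta$ by a complex key $\theta+\eta$ with $|\eta|_\infty\le2^{-L/2}$. While the deviation $\epsilon_j$ of the orbit is small, it satisfies

$$\epsilon_{j+1}=F'_{\omega_{j+1}}(x_j)\,\epsilon_j+b_j,\qquad |b_j|\le C_2\big(|\eta|_\infty+|\epsilon_j|^2\big),$$

with a constant $C_2$. Put $W=2C_2\ell2^{L/8}$, which is at most $2^{L/4}$ for large $\kappa$. If $|\epsilon_i|\le W|\eta|_\infty$ for all $i<j$, then

$$|\epsilon_j|\le\Gamma\ell C_2\big(|\eta|_\infty+W^2|\eta|_\infty^2\big)\le W|\eta|_\infty .$$

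By induction this bound holds for all $j$, which proves the last claim. It also shows that $v(\omega;\cdot)$ is holomorphic and uniformly bounded on the polydisc of radius $2^{-L/2}$ about $\theta$.

Apply Cauchy's estimate on complex lines through $\theta$. On the cube, $v(\omega;\cdot)$ differs from its Taylor polynomial of degree $J$ at $\theta$ by $O(2^{-(J+1)L/2})=O(2^{-3\kappa})$.

Let $\lambda_\alpha$ be the value at $\theta$ of the tensor-product Lagrange basis polynomial for the node $\theta_\alpha$. These weights reproduce the Taylor polynomial exactly. In one variable, the $j$-th basis polynomial is bounded by $\binom Jj$ between the extreme nodes. Hence $\sum|\lambda_\alpha|\le2^{kJ}$, and (7) follows. ∎

The attacker can compute every $v(\omega;\theta_\alpha)$ from the public signal. The remaining secrets, namely the rest of the key and $n$, enter linearly, through the products $\nu\lambda_\alpha$.

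### C. Fitting the weights modulo one

The decoy keystreams are strongly correlated, so the usual analysis of lattice attacks on random matrices does not apply. The next lemma holds for every matrix. It also keeps the lattice rank independent of the number of samples.

**Lemma 3.** *Let $G$ be an $N\times D$ integer matrix with entries bounded by $Q$, and let $y\in\mathbb Q^N$. Suppose that*

$$y=Gx+h+e,\qquad x\in\mathbb R^D,\quad h\in\mathbb Z^N,\quad |e|\le\delta .$$

*Let $M\ge\max(2D,L)$, let $\gamma$ be as in (4), and put $H=\gamma\sqrt M(MQ)^{2D/M}$. If $H\delta<1/2$, then from $G$ and $y$ one can compute $\hat x$ with $\|y_j-(G\hat x)_j\|\le\gamma\delta$ for all $j$. The time is $2^{O(L)}$ times a polynomial.*

*Proof.* Declare all rows active. While at least $M$ rows are active, choose $M$ of them and compute the lattice of their integer relations. By Siegel's lemma, block reduction finds a nonzero relation $c$ with $|c|\le H$. Record $c$ as a vector in $\mathbb Z^N$, and deactivate one row on which it is nonzero.

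Later relations do not involve the deactivated row, so the recorded vectors are linearly independent. Their common orthogonal lattice $\Lambda\subset\mathbb Z^N$ therefore has rank less than $M$.

For each recorded $c$,

$$\langle c,y\rangle=\langle c,h\rangle+\langle c,e\rangle,\qquad |\langle c,e\rangle|<\tfrac12 .$$

Rounding thus reveals the integer $\langle c,h\rangle$. Solving these integer linear equations gives $h_0\in\mathbb Z^N$ with $h-h_0\in\Lambda$.

Let $\pi$ be the orthogonal projection onto the complement of the column space of $G$. It is rational, so $\pi\Lambda$ is a lattice of rank less than $M$. Since $\pi(y-h)=\pi e$, the point $\pi(y-h_0)$ lies within $\delta$ of $\pi\Lambda$. One closest vector computation gives $h_1\in\Lambda$ with $|\pi(y-h_0-h_1)|\le\gamma\delta$. Take $\hat x$ to be a least-squares solution of $G\hat x=y-h_0-h_1$. ∎

### D. Breaking the cipher by a known-plaintext attack

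We now prove Theorem 1. With a constant $C_1\ge1$ to be fixed below, set

$$L=\big\lceil C_1\kappa(\sigma^{-2}\log\kappa)^{1/(k+1)}\big\rceil,\qquad D=1+q(J+1)^k,$$

$$M=\max\big(L,\lceil100D\kappa/\sigma\rceil\big),\qquad N=\kappa^{k+2},\qquad Q=2^{4\kappa},\qquad\varepsilon=2^{-0.6\sigma}.$$

Then $\kappa^{1/3}\le L=o(\kappa)$, $J=o(\kappa)$ and $D=O((\kappa/L)^k)$.

Cut the known stretch into $N$ disjoint windows $\omega_j$, and let $y_j$ be the last sample of $\omega_j$. The windows are independent and identically distributed. Cover $\Theta^q$ by $2^{O(L)}$ *cells*, each a product of $q$ cubes of side $2^{-L}$.

*The features.* Fix a cell and a window $\omega$. Run the $q$ subsystems from $x^\circ$ with the keys at the centre of the cell, and let $\hat v$ be the computed output vector. Call $\omega$ *clear* if $\operatorname{dist}(\hat v,\Sigma)>2^{-L/2}$.

Let $\phi_0+\sum\phi_iv^i$ be the affine piece of $\Phi$ at $\hat v$, with a fixed choice on $\Sigma$. Define $g(\omega)\in\mathbb Z^D$ by rounding, with error at most 1, the numbers

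$$2^{3\kappa}\phi_0,\qquad 2^{3\kappa}\phi_i\,v(\omega;\theta^i_\alpha),$$

where $\theta^i_\alpha$ runs over the decoy keys of the $i$-th cube. The maps are Lipschitz, so arithmetic with $O(\ell)$ bits is enough. Put $g(\omega)=0$ if an orbit leaves a fixed neighbourhood of $X$ or an entry exceeds $Q$.

*The algorithm* has three steps.

1. For each cell, apply the procedure of Lemma 3 to the rows $g(\omega_j)$ and the values $y_j$ of the clear windows. Skip the cell if the procedure fails.
2. Round $\hat x$ to multiples of $2^{-6\kappa}$ and reduce it modulo 1.
3. Among the resulting pairs (cell, $\hat x$), keep one with the fewest indices $j\le N$ for which $\|y_j-\langle g(\omega_j),\hat x\rangle\|>\varepsilon$.

This pair is the equivalent key. If $\omega$ is the window ending at time $t$, the decryptor outputs

$$\hat m_t=s_t-2w\langle g(\omega),\hat x\rangle\pmod{2w}.$$

The running time is $2^{O(L)}$, as claimed in (3).

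*The correct cell fits the data.* By Lemma 2, (6) and a union bound, with probability $1-o(1)$ all $N$ windows are regular for every subsystem and satisfy (6). Assume this, and consider a cell that contains the true keys.

For a regular window, $|\hat v-v^\circ|=O(2^{-3L/4})$. If the window is also clear, then $\hat v$ and $v^\circ$ lie in the same piece of $\Phi$. Take $x=2^{-3\kappa}\nu\,(1,(\lambda^i_\alpha)_{i,\alpha})$. By (7),

$$|y^\circ(\omega)-\langle g(\omega),x\rangle|=O(2^{kJ-2\kappa}),$$

which is at most $2^{-\kappa}$ for large $\kappa$. So the clear windows have the form required in Lemma 3, with $\delta=\sqrt N\,2^{2-\sigma}$.

It remains to check that $H\delta<1/2$. Since $\log(MQ)\le5\kappa$, the choice of $M$ gives $(MQ)^{2D/M}\le2^{\sigma/10}$. By (4),

$$\log\gamma=O\Big(\log\kappa+\frac{\kappa^{k+1}\log\kappa}{\sigma L^{k+1}}\Big)=O\Big(\log\kappa+\frac{\sigma}{C_1^{k+1}}\Big),$$

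with an implied constant that depends only on $k$ and $q$. Choose $C_1$, and then $C_0$, so large that

$$\gamma\le2^{\sigma/10},\qquad\sqrt M\le2^{\sigma/10},\qquad\delta\le2^{-0.8\sigma}.$$

Then $H\delta\le2^{-\sigma/2}$ and $\gamma\delta\le2^{-0.7\sigma}$. Step 2 adds an error of at most $DQ2^{-6\kappa}\le2^{-\kappa}$. Hence the correct cell fits every clear window within $\varepsilon$.

A regular window that is not clear has $\operatorname{dist}(v^\circ,\Sigma)\le2^{1-L/2}$. This event has probability at most $\tau+o(1)$, because $v^\circ$ converges in law to the stationary vector and $\Sigma$ is closed. So, with probability $1-o(1)$, the pair kept in step 3 misses at most $(\tau+o(1))N$ samples.

*The fit extends to new ciphertext.* Say that a pair *errs* on $\omega$ if $\|y^\circ(\omega)-\langle g(\omega),\hat x\rangle\|>2\varepsilon$. By (6), the kept pair errs on at most $(\tau+o(1))N$ of the known windows.

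There are only $2^{O(L+D\kappa)}=2^{O(\kappa^{k+1})}$ possible pairs. For each of them, Hoeffding's inequality shows that the observed and true error rates differ by more than $\kappa^{-1/4}$ with probability at most $2\exp(-2\kappa^{k+3/2})$. By a union bound, with probability $1-o(1)$ the kept pair has true error rate at most $\tau+o(1)$.

The window ending at the later time $t$ is independent of the known windows. If the pair does not err on it and (6) holds, the decryption error is at most $2\varepsilon+2^{1-\sigma}\le2^{-\sigma/2}$. This proves Theorem 1. ∎

### E. The security of the published key and of the enhanced generators

Theorem 1 applies to a given key once (S1) and (S2) are known for it. We now prove them for the published key.

**Proposition 1.** *Let $(a,b,A,B)=(25,5,0.05,1)$ and $X=[0,1]$. Then (S1) holds, and (S2) holds for every $0<p\le0.3$. Moreover, $f_B$ has an attracting 2-cycle, and every state can be driven into its basin.*

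*Proof.* On $X$ we have $0<f_A<f_B<1-\tanh5z$ and

$$f_u'(z)=\operatorname{sech}^2(5z)\Big[25\frac{\cosh^25z}{\cosh^2(25z+u)}-5\Big].$$

The bracket decreases in $z$, and it lies between $-5$ and $25\operatorname{sech}^2(20z+u)-5$. This has three consequences:

- the minimum of $f_u$ on an interval is attained at an endpoint;
- $|f'_u|\le20$ everywhere;
- $|f'_u|\le5.5\operatorname{sech}^25z$ if $u=B$ or $z\ge0.0475$.

Define the *cost* of a step as $\max(\ln|f'_u(z)|,-5)$, which is at most 3. Put

$$S_0=[0,0.0011],\quad S_1=[0,0.0047],\quad S_2=[0,0.042],\quad I=[0.19,0.23].$$

Evaluation at endpoints gives the following table, in which $*$ stands for either symbol.

| Start | Symbols | Successive ranges | Total cost at most |
|---|---|---|---|
| $S_2$ | $B\,*$ | $[0.76,1]$, $S_0$ | $\ln(5.5^2\operatorname{sech}^23.8)<-2.8$ |
| $S_0$ | $A*{}*$ | $[0.049,0.072]$, $[0.606,1]$, $S_1$ | $\ln(605\operatorname{sech}^23.03)<1.8$ |
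| $S_1$ | $A*{}*$ | $[0.049,0.1426]$, $[0.385,1]$, $S_2$ | $\ln(605\operatorname{sech}^21.925)<4$ |

In the same way, both maps send

$$[0.23,1]\to[0,0.19),\qquad[0.042,0.19]\to[0.26,1],\qquad[0.26,1]\to[0,0.14],$$

$$[0.042,0.14]\to[0.39,1],\qquad[0.39,1]\to S_2 .$$

So a point outside $I$ reaches $S_2$ within five steps, without entering $I$.

*Escape from $I$.* On $I$ we have $1.64\le-f'_u\le2.27$, so a step costs at most $0.82$. The two maps have fixed points $z_A<z_B$ in $I$. Let $\Delta=z_B-z_A$. Since $f_B-f_A$ is decreasing,

$$3.27\Delta\ge z_B-f_A(z_B)\ge f_B(0.23)-f_A(0.23)>1.5\cdot10^{-5}.$$

Hence $\Delta>4.5\cdot10^{-6}$.

Let $\xi$ be the distance of the state from the midpoint of $z_A$ and $z_B$. A step from $I$ replaces $\xi$ by at least $1.64\xi-1.32\Delta$. So $\xi-2.1\Delta$, once positive, grows by a factor of at least $1.64$ per step.

Suppose the state is below the midpoint and the word $BA$ is applied. Either the orbit leaves $I$, or it ends at least $1.64\cdot1.82\Delta$ below $z_A$, so that $\xi\ge3.48\Delta$. Above the midpoint, the word $AB$ has the same effect. Each of these words has probability $p(1-p)$.

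Since $1.64^{18}\cdot1.38\Delta>0.04$, the orbit then leaves $I$ within 18 further steps. Its expected stay in $I$ is therefore at most $18+2/(p(1-p))$. Adding five steps of cost 3, the expected cost of reaching $S_2$ from any point is at most

$$V=29.8+\frac{1.64}{p(1-p)} .$$

*Proof of (S2).* Divide the orbit into rounds. A round starts in $S_0$, at stage 0, and at stage $i$ the state is in $S_i$.

- The symbol $B$ ends the round after two steps, in $S_0$, by the first row of the table.
- The symbol $A$ leads from stage 0 to stage 1, and from stage 1 to stage 2, by the other two rows.
- At stage 2, the symbol $A$ is followed by a wait until the state is again in $S_2$.

Whatever the past, the expected remaining duration of a round is bounded by a constant $T$. Let $V_i$ be the supremum of the expected remaining cost at stage $i$. Then $V_2\le-2.8(1-p)+p(3+V+V_2)$. For $p\le0.3$ we have $pV<11.3$, and so

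$$V_2<14.7,\qquad V_1\le-1.96+0.3(4+V_2)<3.7,\qquad V_0\le-1.96+0.3(1.8+V_1)<-0.3 .$$

Hence the sum over rounds of cost plus $0.3/T$ times duration is a supermartingale. Stop it at the first round that ends after time $j$. The overshoot, and the initial passage to $S_0$, have bounded expected length, and each step has a cost in $[-5,3]$. So the first $j$ steps have expected cost at most $-0.3j/T+O(1)$, uniformly in the initial state. This gives (S2).

*The cycle and (S1).* By the first row of the table, $f_B^2$ is a contraction of $S_2$. This gives the attracting 2-cycle. Under repeated $B$, every orbit either lands exactly on $z_B$ or eventually alternates between $S_0$ and $[0.76,1]$.

Given two states, apply $B$ until each lies in $S_0\cup[0.76,1]\cup\{z_B\}$. Then apply $A$ once. Neither image is $z_B$, and neither can land on $z_B$ under repeated $B$, because $f_B$ expands distances from $z_B$ in $I$ and points outside $I$ go to $S_2$. Further symbols $B$ therefore bring both states into $S_0\cup[0.76,1]$.

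The word $ABB$ now sends both states through $[0,0.072]$ and $[0.606,1]$ into $S_1$. There $f_B^2$ contracts their distance to zero. ∎

**Corollary 1.** *Let $0<p\le0.3$ and $\sigma=\kappa$. For all keys in a neighbourhood of the published one, and for unknown $n\le2^{\kappa+1}w$, the scheme of [2] is broken in time $\exp O(\kappa^{3/5}\log^{1/5}\kappa)$. Each later sample is decrypted with probability $1-o(1)$.*

*The same time bound holds for the maximum, the mean, or a fixed tent-map iterate of the mean, of any fixed number of synchronizing maps of this family. The failure probability is then at most $\tau+o(1)$.*

*Proof.* Apply Theorem 1 with $k=4$, Proposition 1 and the remark after Lemma 1. The three combining functions are continuous and piecewise affine. ∎

For the maximum, $\tau$ is the probability that two subsystems have exactly equal outputs. For the tent map, it is the probability that the mean falls exactly on a break point. Adding subsystems changes the constant in the exponent, but not the power $3/5$.

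### F. The leak caused by a periodic regime

The question in [5] concerns the periodic regime itself. The next attack uses only that regime, and the number of secret parameters plays no role. Let $K_t$ be the first coordinate of a single $d$-dimensional system with analytic maps. The attacker does not know the maps, and (S1) and (S2) are not assumed.

**Theorem 2.** *Suppose that $F_B$ has a cycle in $X$ whose multipliers all lie inside the unit circle, and that every state can be driven into its basin. Let $\sigma=\kappa$. There is a test, using $\exp O(\kappa^{d/(d+1)})$ time and samples, that accepts the sequence (2) with probability $1-o(1)$. It accepts an independent uniform sequence with probability $o(1)$.*

The test follows Stern's search for integer relations among consecutive outputs [8]. Here the relation comes from a Taylor expansion at the cycle.

*Proof.* Let $R=\lceil C\kappa^{d/(d+1)}\rceil$, where $C$ is a sufficiently large integer depending on the generator. Cut time into blocks of length $3R$. Call a block a *run* if its last $2R$ symbols are all $B$. Among $2^{O(R)}$ blocks there are $CR$ runs with probability $1-o(1)$. For each of these runs, record the vector $Y$ of its last $R$ samples.

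For every choice $Y_1,\dots,Y_{2R}$ of $2R$ recorded vectors, apply LLL [20] to the lattice of vectors

$$\big(2^{-\lfloor0.9\kappa\rfloor}c,\ \langle c,Y_1\rangle+h_1,\ \dots,\ \langle c,Y_{2R}\rangle+h_{2R}\big),\qquad c\in\mathbb Z^R,\ h\in\mathbb Z^{2R}.$$

Accept if a nonzero vector of length at most $2^{-0.7\kappa}$ is found. There are at most $2^{CR}$ choices.

*Uniform input.* Acceptance requires a nonzero $c$ with $|c|_\infty\le2^{0.2\kappa}$ and $\|\langle c,Y_i\rangle\|\le2^{-0.7\kappa}$ for all $i\le2R$. This has probability at most

$$2^{CR}\,(3\cdot2^{0.2\kappa})^R\,(3\cdot2^{-0.7\kappa})^{2R}=o(1).$$

*True input.* Choose a complex neighbourhood $\mathcal U$ of the cycle that $F_B$ maps into itself, and in which orbits approach the cycle geometrically. By compactness, words of a fixed length suffice to drive any state into $\mathcal U$. So, whatever the past, a run is in $\mathcal U$ after its first $R$ symbols with probability bounded below.

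After $R$ more symbols, such a run is within $2^{-\Omega(R)}$ of a point of the cycle. For large $C$, with probability $1-o(1)$ at least $2R$ of the runs are this close to the same point $x^*$.

Let $\psi_j(x)$ be the first coordinate of $F_B^j(x)$, for $1\le j\le R$. These functions are uniformly bounded on a fixed polydisc about $x^*$. At distance $2^{-\Omega(R)}$ from $x^*$, their Taylor polynomials of degree $O(\kappa/R)$ approximate them within $2^{-3\kappa}$. In coordinates scaled to the polydisc, the Taylor coefficients are $O(1)$. The number of coefficients is $D=O((\kappa/R)^d)$, which is at most $R/100$ for large $C$.

Multiply the coefficients by $2^{3\kappa}$ and round them. Siegel's lemma gives a nonzero $c\in\mathbb Z^R$ that annihilates the rounded coefficients, with

$$|c|_\infty\le(R\,2^{4\kappa})^{2D/R}\le2^{\kappa/10}.$$

On the selected runs, therefore, $|\sum_jc_j\psi_j(x)|\le R(D+1)2^{-2.9\kappa}$. After multiplying by $\nu$ and adding the errors in (2), we get $\|\langle c,Y_i\rangle\|\le2^{-0.8\kappa}$ for large $\kappa$.

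The lattice thus contains a nonzero vector of length $O(\sqrt R\,2^{-0.8\kappa})$. LLL loses a factor of at most $2^{3R/2}=2^{o(\kappa)}$, so the test accepts. ∎

By Proposition 1, Theorem 2 applies to the published key for every $p\in(0,1)$, with cost $\exp O(\sqrt\kappa)$.

## IV. CONCLUSION

This paper has shown that a large shift does not protect the chaos-noise scheme. With accurate samples, a secret $n$ of $\kappa$ bits gives only $O(\kappa^{3/5}\log^{1/5}\kappa)$ bits of security against a passive known-plaintext attack. A subexponential attack exists for every synchronizing analytic generator of the form in Sec. II, and an attracting periodic regime gives a distinguisher even when the maps are secret.

The results have limits. They are asymptotic, and no advantage over the grid search of [5] is claimed for a small known $n$. The attack returns an equivalent key and not the parameters themselves. Conditions (S1) and (S2) were proved near the published key for $p\le0.3$, and remain hypotheses elsewhere. For the nonsmooth combining functions, we have not shown that $\tau=0$.

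Some restriction on the generator is to be expected, since a long shift register followed by a block cipher also synchronizes and is believed to be secure [21]. Whether the running time in Theorem 1 can be made polynomial remains open.

## REFERENCES

[1] S. Li, G. Álvarez, Z. Li and W. A. Halang, "Analog chaos-based secure communications and cryptanalysis: A brief survey," arXiv:0710.5455.

[2] A. A. Minai and T. D. Pandian, Chaos **8**, 621 (1998).

[3] A. A. Minai and T. Anand, Phys. Rev. E **57**, 1559 (1998).

[4] T. Yang, C. W. Wu and L. O. Chua, IEEE Trans. Circuits Syst. I **44**, 469 (1997).

[5] S. Li, G. Álvarez, G. Chen and X. Mou, "Breaking a chaos-noise-based secure communication scheme," Chaos **15**, 013703 (2005).

[6] D. Arroyo, G. Álvarez, J. M. Amigó and S. Li, "Cryptanalysis of a family of self-synchronizing chaotic stream ciphers," arXiv:0903.2928.

[7] S. Everett, "On the use of dynamical systems in cryptography," arXiv:2405.03038.

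[8] J. Stern, "Secret linear congruential generators are not cryptographically secure," FOCS 1987.

[9] D. Boneh and R. Venkatesan, "Hardness of computing the most significant bits of secret keys in Diffie–Hellman and related schemes," CRYPTO 1996.

[10] M. J. Song, I. Zadik and J. Bruna, "On the cryptographic hardness of learning single periodic neurons," arXiv:2106.10744.

[11] N. Howgrave-Graham, "A hybrid lattice-reduction and meet-in-the-middle attack against NTRU," CRYPTO 2007.

[12] L. Eldar and S. Hallgren, arXiv:2201.13450; L. Ducas and W. van Woerden, "A note on a claim of Eldar & Hallgren: LLL already solves it," Cryptology ePrint Archive (2021); R. Allen, R. E. Berker, S. Casacuberta and M. Gul, arXiv:2203.05019.

[13] É. Le Page, Lecture Notes in Math. **928**, 258 (1982); P. Diaconis and D. Freedman, SIAM Rev. **41**, 45 (1999).

[14] A. Blumer, A. Ehrenfeucht, D. Haussler and M. K. Warmuth, Inf. Process. Lett. **24**, 377 (1987).

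[15] Z. Chen, I. C. Jong and D. Zhou, "Future-ciphertext coverage versus full-span recovery: Distribution-free linear-decomposition attacks on public-key encryption," arXiv:2608.20798.

[16] E. Bombieri and W. Gubler, *Heights in Diophantine Geometry* (Cambridge University Press, 2006), Sec. 2.9.

[17] N. Gama and P. Q. Nguyen, STOC 2008; D. Aggarwal, J. Li, P. Q. Nguyen and N. Stephens-Davidowitz, "Slide reduction, revisited," arXiv:1908.03724.

[18] D. Micciancio and P. Voulgaris, SIAM J. Comput. **42**, 1364 (2013).

[19] C. Dubey and T. Holenstein, "Approximating the closest vector problem using an approximate shortest vector oracle," arXiv:1106.2619.

[20] A. K. Lenstra, H. W. Lenstra and L. Lovász, Math. Ann. **261**, 515 (1982).

[21] U. M. Maurer, "New approaches to the design of self-synchronizing stream ciphers," EUROCRYPT 1991.
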